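\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\T}{\mathcal T}
\newcommand{\Om}{\Omega}
\newcommand{\Ho}{H^1_0(\Om)}
\newcommand{\V}{V_\T}
\newcommand{\uT}{u_\T}
\newcommand{\G}{\mathcal P}
\newcommand{\ver}{{\bm a}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\en}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}

\title{Two-sided a posteriori estimates in the natural norm\\ for the spectral fractional Laplacian}
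\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a posteriori error estimation in the natural fractional Sobolev norm for the standard piecewise affine finite element approximation of the spectral fractional Laplacian, with or without sinc quadrature, on convex polytopes in any dimension $d\ge2$. Earlier rigorous estimators are derived from the energy of the Caffarelli--Silvestre extension, which can exceed the error by a negative power of the mesh size. We instead sum the residuals of the underlying reaction--diffusion problems over the reaction parameter, equilibrate the partial sums with the weighted fluxes of Smears and Vohral\'ik, and apply a second cut-off factor. The resulting estimator bounds the error on every shape-regular mesh. It is efficient, up to data and quadrature errors and without a saturation assumption, under a Muckenhoupt-type condition on the mesh size that admits the usual gradings towards the boundary. On these meshes the scheme is also quasi-optimal. Finally, we prove that the estimator is not efficient under shape regularity alone.
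\end{abstract}

\section{Introduction}

Let $\Om\subset\mathbb R^d$, $d\ge2$, be a bounded convex polytope. Let $A$ be the operator $-\Delta$ with homogeneous Dirichlet conditions, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$ and $L^2$-orthonormal eigenfunctions $\varphi_n$. Given $s\in(0,1)$ and $f\in L^2(\Om)$, we seek $u$ such that
\begin{equation}\label{eq:pb}
A^su=f .
\end{equation}
We write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2(\Om)$, and $\norm v_\sigma:=\norm{A^{\sigma/2}v}$ for the norm of the spectral Sobolev space $\mathbb H^\sigma$. The natural norm of~\eqref{eq:pb} is $\norm\cdot_s$. For $t\ge0$, put
\[
a_t(v,w):=(\nabla v,\nabla w)+t(v,w),\qquad \en v_t^2:=a_t(v,v),\qquad u_t:=(t+A)^{-1}f .
\]
Balakrishnan's formula expresses $u$ through these reaction--diffusion solutions:
\[
u=\int_0^\infty u_t\dd\mu_s(t),\qquad \mathrm d\mu_s(t):=c_st^{-s}\dd t,\qquad c_s:=\frac{\sin\pi s}{\pi}.
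\]

Let $\T$ be a conforming simplicial mesh of $\Om$, and let $\V\subset\Ho$ be the space of continuous piecewise affine functions. Let $\G_t$ be the $a_t$-orthogonal projection onto $\V$, so that $U_t:=\G_tu_t$ is the Galerkin approximation of $u_t$. The method of Bonito and Pasciak~\cite{BP} computes
\begin{equation}\label{eq:scheme}
\uT:=\int U_t\dd\mu(t),
\end{equation}
where $\mu$ is either $\mu_s$ or a sinc rule, that is, a finite sum of masses $c_skt_j^{1-s}$ at consecutive nodes $t_j=\mathrm e^{jk}$, $0<k\le1$. We allow any positive measure on $(0,\infty)$ with
\begin{equation}\label{eq:mu}
\mu((0,t])\le C_\mu t^{1-s}\qquad\forall t>0 .
\end{equation}
Both choices satisfy~\eqref{eq:mu} with $C_\mu$ depending only on $s$. The data and quadrature errors are
\[
\osc:=\norm{h^s(f-\Pi f)},\qquad
q:=\norm f\sup_{\lambda\ge\lambda_1}\lambda^{s/2}|\lambda^{-s}-Q(\lambda)|,\qquad Q(\lambda):=\int\frac{\mathrm d\mu(t)}{t+\lambda}.
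\]
Here $h$ is the local mesh size and $\Pi$ is the $L^2$-projection onto discontinuous piecewise affine functions. We have $q=0$ for $\mu=\mu_s$, and $q$ is exponentially small in $1/k$ for sinc rules with $O(k^{-2})$ nodes~\cite{BP,BLP}. Our aim is a computable quantity $\eta$ such that
\begin{equation}\label{eq:goal}
\norm{u-\uT}_s\le\eta+q,\qquad \eta\le C_{\mathrm{eff}}\big(\norm{u-\uT}_s+\osc+q\big).
\end{equation}

The difficulty is that $\uT$ is not a Galerkin approximation of~\eqref{eq:pb}, and that the residual $f-A^s\uT$ cannot be evaluated. This distinguishes~\eqref{eq:pb} from the integral fractional Laplacian, for which residual estimators are available~\cite{FMP}. Chen, Nochetto, Ot\'arola, and Salgado~\cite{CNOS} work with the Caffarelli--Silvestre extension, discretized as in~\cite{NOS}. Their estimator is efficient and, under additional assumptions, reliable for the energy error of the extension. That error bounds $\norm{u-\uT}_s$, but for smooth solutions it is of order $h$, whereas $\norm{u-\uT}_s$ is of order $h^{2-s}$; see Section~\ref{sec:weight}. The functional estimates of Nazarov and Repin~\cite{NR} are also derived from the extension. We know of no finite element realization of them that has been proved efficient for $\norm\cdot_s$. For the scheme~\eqref{eq:scheme}, Bulle, Barrera, Bordas, Chouly, and Hale~\cite{BBBCH} proposed a hierarchical estimator of the $L^2$-error, extended to several meshes by Bespalov and Bulle~\cite{BB}. These estimators are justified by heuristics and experiments, and estimation in the natural norm is left open in~\cite{BBBCH}. To our knowledge, \eqref{eq:goal} has not been established even on uniform meshes.

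Our starting point is the idea of Smears and Vohral\'ik~\cite{SV}, which builds on Verf\"urth~\cite{Ver}: with suitable cut-off weights, an equilibrated flux estimator for reaction--diffusion problems is uniform in the reaction coefficient. Such an estimator can therefore be integrated in that coefficient. Integrating it directly, however, only reproduces the energy of the extension. We first form the \emph{cumulative residual}
\begin{equation}\label{eq:S}
S_\tau:=\int_{(0,\tau]}R_t\dd\mu(t),\qquad R_t:=f-(t+A)U_t\in H^{-1}(\Om),
\end{equation}
which retains the cancellations between different values of $t$. It is itself the residual of a Galerkin solution with reaction coefficient $\tau$. If $\xi_K(\tau)$ denotes the indicator of~\cite{SV} for that solution, our estimator is a multiple of
\[
\bigg(\sum_{K\in\T}\int_0^\infty\tau^{s-1}\,\frac{\xi_K(\tau)^2}{h_K^{-2}+\tau}\dd\tau\bigg)^{1/2}.
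\]

We prove the first inequality in~\eqref{eq:goal} on every shape-regular mesh (Theorem~\ref{thm:upper}), together with a local lower bound that contains a remainder (Theorem~\ref{thm:local}). The main result, Theorem~\ref{thm:main}, removes the remainder on meshes satisfying Assumption~\ref{ass:G}. This covers quasi-uniform meshes and gradings $h\sim\dist(\cdot,\partial\Om)^\beta$ for all $\beta<3/4$. The same theorem gives a C\'ea-type bound for~\eqref{eq:scheme}, whose a priori analysis in~\cite{BP} concerns quasi-uniform meshes. Proposition~\ref{prop:counter} shows that some restriction on the mesh is needed.

We do not treat nonconvex domains, and we prove efficiency only for piecewise affine elements. We do not claim that Assumption~\ref{ass:G} is the weakest possible. Whether an estimator of a different kind and of comparable cost can satisfy~\eqref{eq:goal} on all shape-regular meshes remains open.

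\section{Construction of the estimator}

\subsection{Notation}

For $K\in\T$, let $h_K$ be its diameter, so that $h|_K=h_K$. Let $\omega_K$ be the union of the elements touching $K$, and $\widetilde\omega_K$ the union of the elements touching $\omega_K$. A set as a subscript restricts a norm to that set. We put
\[
\alpha_K=\alpha_K(\tau):=(h_K^{-2}+\tau)^{-1/2},\qquad\osc_K:=h_K^s\norm{f-\Pi f}_K,\qquad\varrho(x):=\dist(x,\partial\Om).
\]
The letter $F$ always denotes an interior face. For $v\in\V$, the constants $j_F(v)$ are the jumps of the normal derivative, signed so that $\pair{Av}z=\sum_Fj_F(v)\int_Fz$ for $z\in\Ho$. For a functional of the form $\pair Sz=(r,z)+\sum_F(j,z)_F$, with $r$ and $j$ square integrable, we define
\[
N_{K,\tau}(S):=\alpha_K^2\norm r_K+\alpha_K^{3/2}\norm j_{\partial K\setminus\partial\Om}.
\]
The errors of the parametric problems and their integral are
\begin{equation}\label{eq:e}
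e_t:=u_t-U_t,\qquad e:=\int e_t\dd\mu(t)=Q(A)f-\uT,\qquad\text{so that}\quad\norm{u-\uT-e}_s\le q .
\end{equation}
Constants hidden in $\lesssim$ and $\simeq$ depend only on $\Om$, $s$, $C_\mu$, and the shape regularity of $\T$. Where Assumption~\ref{ass:G} is in force, they also depend on its two parameters.

\subsection{Integral and interpolation inequalities}

We use Schur's test in the following form. Let $\gamma>0$, and let $\nu,\nu'$ be measures on $(0,\infty)$ whose masses on the intervals $[t,2t]$ are uniformly bounded. Then
\begin{equation}\label{eq:schur}
\int\Big(\int\min\{\tau/t,t/\tau\}^\gamma\,|n(t)|\dd\nu(t)\Big)^2\dd\nu'(\tau)\lesssim\int n(t)^2\dd\nu(t),
\end{equation}
with a constant depending on $\gamma$ and these bounds. Admissible measures include $\mathrm dt/t$, the counting measure on $\{4^i\}_{i\in\mathbb Z}$, and $t^{s-1}\mathrm d\mu(t)$.

\begin{lemma}[Integration in the parameter]\label{lem:int}
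For measurable families $v_t\in\Ho$ and for $g\in\mathbb H^{-s}$,
\[
\Big\lVert\int v_t\dd\mu\Big\rVert_s^2\lesssim\int\en{v_t}_t^2\dd\mu,\qquad\int\en{(t+A)^{-1}g}_t^2\dd\mu\lesssim\norm g_{-s}^2 .
\]
\end{lemma}

\begin{proof}
Condition~\eqref{eq:mu} gives $Q(\lambda)\lesssim\lambda^{-s}$. For the first bound, multiply
\[
\Big|\int(v_t,\varphi_n)\dd\mu\Big|^2\le Q(\lambda_n)\int(t+\lambda_n)(v_t,\varphi_n)^2\dd\mu
\]
by $\lambda_n^s$ and sum over $n$. The second integral equals $\pair g{Q(A)g}$.
\end{proof}

For each interior vertex $\ver$, with hat function $\psi_\ver$, fix an element $K_\ver\ni\ver$. Let $\psi_\ver^*\in C_c^\infty(\operatorname{int}K_\ver)$ satisfy $(\psi_\ver^*,p)=p(\ver)$ for all affine $p$; we take a fixed bump times an affine function, mapped from a reference simplex. Define $Iz:=\sum_\ver(z,\psi_\ver^*)\psi_\ver$. This is a projection onto $\V$ of Cl\'ement--Scott--Zhang type. For $z\in H^2(\Om)\cap\Ho$, it satisfies the usual bounds $\norm{Iz}_K\lesssim\norm z_{\omega_K}$, $\norm{\nabla Iz}_K\lesssim\norm{\nabla z}_{\omega_K}$, and
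\begin{equation}\label{eq:I}
\norm{z-Iz}_K+h_K\norm{\nabla(z-Iz)}_K\lesssim h_K^2\norm{D^2z}_{\omega_K}.
\end{equation}
By convexity, the domain of $A$ is $H^2(\Om)\cap\Ho$ and $\norm{D^2z}\le\norm{Az}$~\cite{Gri}. Since $\norm{(\tau+A)z}^2=\norm{Az}^2+2\tau\norm{\nabla z}^2+\tau^2\norm z^2$, these bounds give
\begin{equation}\label{eq:CI}
\sum_{K\in\T}\alpha_K^{-2}\big(\norm{\nabla(z-Iz)}_K^2+\alpha_K^{-2}\norm{z-Iz}_K^2\big)\le C_I^2\norm{(\tau+A)z}^2\qquad\forall\tau\ge0,
\end{equation}
where $C_I$ depends only on $d$ and the shape regularity.

\begin{lemma}[$L^2$-bounds uniform in the reaction]\label{lem:L2}
Let $\tau\ge0$, let $S\in H^{-1}(\Om)$ vanish on $\V$, and put $x:=(\tau+A)^{-1}S$.

{\rm(i)} If $|\pair Sv|\le\sum_K\xi_K\en v_{\tau,K}$ for all $v\in\Ho$, then $\norm x^2\le C_I^2\sum_K\alpha_K^2\xi_K^2$.

{\rm(ii)} If $S$ is given by densities $r$ and $j$, then $\norm x^2\lesssim\sum_KN_{K,\tau}(S)^2$.
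\end{lemma}

\begin{proof}
With $z:=(\tau+A)^{-1}x$, we have $\norm x^2=\pair S{z-Iz}$. Part~(i) follows from~\eqref{eq:CI}, because $\tau\le\alpha_K^{-2}$. For~(ii), use also the trace inequality
\[
\norm v_{\partial K}^2\lesssim h_K^{-1}\norm v_K^2+\norm v_K\norm{\nabla v}_K\lesssim\alpha_K\big(\norm{\nabla v}_K^2+\alpha_K^{-2}\norm v_K^2\big).\qedhere
\]
\end{proof}

\subsection{Equilibration of the cumulative residual}

For $\tau>0$, set
\[
Y_\tau:=\int_{(0,\tau]}U_t\dd\mu(t),\qquad g_\tau:=\int_{(0,\tau]}\big(f+(\tau-t)U_t\big)\dd\mu(t).
\]
Then $S_\tau=g_\tau-(\tau+A)Y_\tau$, and $S_\tau$ vanishes on $\V$. Hence $Y_\tau$ is the Galerkin solution of $-\Delta y+\tau y=g_\tau$, and obtaining it requires no new global solve. We apply to it the construction of~\cite[Definition~2.3]{SV}. Below, $C_*$ is the constant of~\cite{SV} formed from trace and inverse inequalities on a simplex, and $w_D:=\min\{1,C_*(\sqrt\tau\operatorname{diam}D)^{-1/2}\}$.

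\begin{definition}[Flux, potential, and indicators]
On the patch $\omega_\ver$ of each vertex $\ver$, let $(\bm\sigma^\ver,\phi^\ver)$ minimize
\[
w_{\omega_\ver}^2\norm{\psi_\ver\nabla Y_\tau+\bm\sigma}_{\omega_\ver}^2+\tau\norm{\Pi(\psi_\ver Y_\tau)-\phi}_{\omega_\ver}^2
\quad\text{subject to}\quad\nabla{\cdot}\bm\sigma+\tau\phi=\Pi(\psi_\ver g_\tau)-\nabla Y_\tau{\cdot}\nabla\psi_\ver .
\]
Here $\phi$ is piecewise affine, and $\bm\sigma$ is an $H(\mathrm{div})$-conforming Raviart--Thomas field of degree one. Its normal trace vanishes on $\partial\omega_\ver$, except on $\partial\Om$ when $\ver\in\partial\Om$. With $\bm\sigma_\tau:=\sum_\ver\bm\sigma^\ver$ and $\phi_\tau:=\sum_\ver\phi^\ver$, put
\[
\xi_K(\tau):=w_K\norm{\nabla Y_\tau+\bm\sigma_\tau}_K+\sqrt\tau\norm{Y_\tau-\phi_\tau}_K+\min\{h_K/\pi,\tau^{-1/2}\}\norm{g_\tau-\Pi g_\tau}_K .
\]
\end{definition}

We need three known facts, all with constants independent of the reaction coefficient.

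\begin{proposition}[\cite{SV,Ver}]
For all $\tau,t>0$, $v\in\Ho$, and $K\in\T$,
\begin{align}
|\pair{S_\tau}v|&\le\sum_{K'\in\T}\xi_{K'}(\tau)\en v_{\tau,K'},\label{eq:SVa}\\
\alpha_K(\tau)\xi_K(\tau)&\lesssim\sum_{K'\subset\omega_K}N_{K',\tau}(S_\tau),\label{eq:SVb}\\
N_{K,t}(R_t)&\lesssim\alpha_K(t)\en{e_t}_{t,\omega_K}+\alpha_K(t)^2\norm{f-\Pi f}_{\omega_K}.\label{eq:Ver}
\end{align}
\end{proposition}

Inequality~\eqref{eq:SVa} is the last display in the proof of~\cite[Theorem~3.1]{SV}. Inequality~\eqref{eq:SVb} is~\cite[Proposition~4.3]{SV}, together with $\norm{g_\tau-\Pi g_\tau}_K\le\norm{g_\tau-\tau Y_\tau}_K$. Inequality~\eqref{eq:Ver} is~\cite[Proposition~4.1]{Ver}.

\section{A computable upper bound in the natural norm}

Put $B_s:=(1-s)\pi/\sin\pi s$. For every $\lambda>0$,
\begin{equation}\label{eq:beta}
\int_0^\infty\frac{\lambda^s\tau^{1-s}}{(\tau+\lambda)^2}\dd\tau=\int_0^\infty\frac{\lambda^{2-s}\tau^{s-1}}{(\tau+\lambda)^2}\dd\tau=B_s .
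\end{equation}

\begin{theorem}[Upper bound]\label{thm:upper}
On every shape-regular mesh, $\norm{u-\uT}_s\le\eta+q$, where
\[
\eta^2:=\sum_{K\in\T}\eta_K^2,\qquad\eta_K^2:=B_sC_I^2\int_0^\infty\tau^{s-1}\alpha_K(\tau)^2\xi_K(\tau)^2\dd\tau .
\]
\end{theorem}

\begin{proof}
We have $\pair{R_t}{\varphi_n}=(t+\lambda_n)(e_t,\varphi_n)$ and $(t+\lambda_n)^{-1}=\int_t^\infty(\tau+\lambda_n)^{-2}\dd\tau$. As $\norm{e_t}\le\norm f/(t+\lambda_1)$ is $\mu$-integrable, Fubini's theorem gives
\[
(e,\varphi_n)=\int_0^\infty\frac{\pair{S_\tau}{\varphi_n}}{(\tau+\lambda_n)^2}\dd\tau .
\]
By the Cauchy--Schwarz inequality and~\eqref{eq:beta},
\[
\lambda_n^s(e,\varphi_n)^2\le B_s\int_0^\infty\tau^{s-1}\frac{\pair{S_\tau}{\varphi_n}^2}{(\tau+\lambda_n)^2}\dd\tau .
\]
Summing over $n$, we obtain $\norm e_s^2\le B_s\int_0^\infty\tau^{s-1}\norm{(\tau+A)^{-1}S_\tau}^2\dd\tau$. Lemma~\ref{lem:L2}(i) and~\eqref{eq:SVa} yield $\norm e_s\le\eta$, and~\eqref{eq:e} concludes the proof.
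\end{proof}

\begin{remark}[One equilibration per quadrature node]
Let $\mu$ be a sinc rule with nodes $t_1<\dots<t_M$, and put $t_{M+1}:=\infty$. Then $S_\tau=0$ for $\tau<t_1$ and $S_\tau=S_{t_j}$ on $[t_j,t_{j+1})$. Since $\en\cdot_\tau$ increases with $\tau$, both~\eqref{eq:SVa} and Theorem~\ref{thm:upper} remain true with $\xi_K(t_j)$ in place of $\xi_K(\tau)$ on that interval. The estimator becomes a finite sum with scalar weights.

The lower bounds of Section~\ref{sec:eff} also persist. Indeed, $\alpha_K(\tau)\simeq\alpha_K(t_j)$ on each bounded interval. On the last interval this holds for $\tau\le2\max\{t_M,h_K^{-2}\}$, and that range carries a fixed fraction of $\int_{t_M}^\infty\tau^{s-1}\alpha_K^2\dd\tau$.
\end{remark}

\section{Efficiency of the estimate}\label{sec:eff}

We first bound $\eta_K$ by the local error and a remainder. We then bound the remainder by the jumps of an arbitrary $v\in\V$ and by $\norm{u-v}_s$. These jumps are in turn bounded by $\norm{u-v}_s+\osc$.

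\subsection{A local bound with a remainder}

Let $|\cdot|_{H^s(D)}$ denote the Slobodeckij seminorm. Interpolation between $L^2(\Om)$ and $\Ho$ gives $|v|_{H^s(\Om)}\lesssim\norm v_s$. Define
\[
\Theta_K^2:=\int t\,\big(\alpha_K(t)^2\en{e_t}_{t,K}^2+\norm{e_t}_K^2\big)\dd\mu(t),\qquad\Theta^2:=\sum_{K\in\T}\Theta_K^2 .
\]

\begin{theorem}[Local efficiency up to a remainder]\label{thm:local}
On every shape-regular mesh,
\[
\eta_K^2\lesssim|e|_{H^s(\widetilde\omega_K)}^2+\sum_{K'\subset\widetilde\omega_K}\big(\Theta_{K'}^2+\osc_{K'}^2\big)\qquad\forall K\in\T .
\]
Consequently, $\eta\lesssim\norm{u-\uT}_s+\Theta+\osc+q$.
\end{theorem}

\begin{proof}
Fix $K$, and put $\tau_K:=h_K^{-2}$ and $M^2:=|e|_{H^s(\omega_K)}^2+\sum_{K'\subset\omega_K}(\Theta_{K'}^2+\osc_{K'}^2)$. In view of~\eqref{eq:SVb}, it suffices to show that
\begin{equation}\label{eq:claim}
\int_0^\infty\tau^{s-1}N_{K,\tau}(S_\tau)^2\dd\tau\lesssim M^2 .
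\end{equation}

\emph{Step 1, the value $\tau=\tau_K$.} Let $r$ and $j$ be the densities of $S:=S_{\tau_K}$. Put $x_0:=\int_{(0,\tau_K]}e_t\dd\mu$ and $x_1:=\int_{(0,\tau_K]}te_t\dd\mu$, so that $S=Ax_0+x_1$. For every constant $c$ and every smooth $v$ with compact support in the interior of $\omega_K$,
\[
\pair Sv=-(x_0-c,\Delta v)+(x_1,v).
\]
Take first $v=b\,\Pi r$, with $b$ a smooth bump inside an element of $\omega_K$. Then take for $v$ a smooth bump of radius $\simeq h_K$ at the barycenter of an interior face of $K$, on which $j$ is constant. Since $r-\Pi r=\mu((0,\tau_K])(f-\Pi f)$, scaling gives
\begin{align*}
N_{K,\tau_K}(S)&\lesssim\norm{x_0-c}_{\omega_K}+h_K^2\norm{x_1}_{\omega_K}+h_K^{2s}\norm{f-\Pi f}_{\omega_K}\\
&\le\norm{e-c}_{\omega_K}+2\int\min\{1,th_K^2\}\norm{e_t}_{\omega_K}\dd\mu+h_K^{2s}\norm{f-\Pi f}_{\omega_K}.
\end{align*}
If $c$ is the mean value of $e$ on $\omega_K$, then $\norm{e-c}_{\omega_K}\lesssim h_K^s|e|_{H^s(\omega_K)}$. Moreover, $\int\min\{1,th_K^2\}^2t^{-1}\dd\mu\lesssim h_K^{2s}$ by~\eqref{eq:mu}. The Cauchy--Schwarz inequality now gives $N_{K,\tau_K}(S)\lesssim h_K^sM$.

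\emph{Step 2, other values of $\tau$.} Up to sign, $S_\tau-S_{\tau_K}$ is the integral of $R_t$ over the values of $t$ between $\tau$ and $\tau_K$. For such $t$, we have $\alpha_K(\tau)\lesssim\min\{1,t/\tau\}^{1/2}\alpha_K(t)$. Hence
\[
N_{K,\tau}(S_\tau)\lesssim\min\{1,\tau_K/\tau\}^{3/4}N_{K,\tau_K}(S)+\int\min\{1,t/\tau\}^{3/4}N_{K,t}(R_t)\dd\mu(t).
\]
The first term contributes $\lesssim\tau_K^sh_K^{2s}M^2=M^2$ to~\eqref{eq:claim}. For the second, note that
\[
(\tau/t)^{s/2}\min\{1,t/\tau\}^{3/4}\le\min\{\tau/t,t/\tau\}^\gamma,\qquad\gamma:=\min\{s/2,1/4\}.
\]
Apply~\eqref{eq:schur} with $\mathrm d\nu=t^{s-1}\mathrm d\mu$, $\mathrm d\nu'=\mathrm d\tau/\tau$, and $n(t)=t^{1-s/2}N_{K,t}(R_t)$. The contribution is then $\lesssim\int tN_{K,t}(R_t)^2\dd\mu$. This is $\lesssim M^2$ by~\eqref{eq:Ver}, because $\int t\alpha_K(t)^4\dd\mu\le Q(h_K^{-2})\lesssim h_K^{2s}$.

The global bound follows from the finite overlap of the patches and~\eqref{eq:e}.
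\end{proof}

\subsection{Graded meshes}

\begin{assumption}[Grading]\label{ass:G}
There are $\Gamma\ge1$ and $\beta\in[0,1)$ such that, for almost all $x,y\in\Om$ and all $R>0$,
\begin{gather}
h(x)\le\Gamma\,h(y)^{1-\beta}\big(h(y)+|x-y|\big)^\beta,\label{eq:G1}\\
\int_{\Om\cap B(x,R)}h^{-4}\min\{1,\varrho/R\}^2\le\Gamma R^d\,h(x)^{-4}.\label{eq:G2}
\end{gather}
\end{assumption}

Without the factor involving $\varrho$, condition~\eqref{eq:G2} would be the Muckenhoupt $A_1$ condition for $h^{-4}$. That factor permits stronger refinement near the boundary.

\begin{example}[Admissible meshes]
Let $h\simeq\delta^{1-\beta}\varrho_\Sigma^\beta$, where $\varrho_\Sigma:=\delta+\dist(\cdot,\Sigma)$ and $\delta>0$. Assumption~\ref{ass:G} holds, uniformly in $\delta$, in each of the following cases:
\begin{itemize}
\item $\Sigma$ is a nonempty closed subset of $\partial\Om$, and $\beta<3/4$;
\item $\Sigma\subset\overline\Om$ is a simplex of codimension $m\ge1$, and $\beta<\min\{1,m/4\}$.
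\end{itemize}
Indeed, \eqref{eq:G1} follows from $h\lesssim\varrho_\Sigma$ and the Lipschitz continuity of $\varrho_\Sigma$. Condition~\eqref{eq:G2} is clear if $R\le\varrho_\Sigma(x)/2$. Otherwise it follows from $\int_{\Om\cap B(x,R)}\varrho_\Sigma^{-4\beta}\min\{1,\varrho/R\}^2\lesssim R^{d-4\beta}$, where we use $\varrho_\Sigma\ge\varrho$ in the first case. The minimum of finitely many admissible size functions is again admissible. Thus gradings towards different faces, edges, and corners can be combined.
\end{example}

The following two weighted estimates are proved in Appendix~\ref{sec:app}.

\begin{lemma}[Weighted Galerkin estimate]\label{lem:gal}
Under~\eqref{eq:G1}, for all $t\ge0$ and $z\in H^2(\Om)\cap\Ho$,
\[
\norm{z-\G_tz}^2+\sum_{K\in\T}\alpha_K(t)^2\en{z-\G_tz}_{t,K}^2\lesssim\norm{h^2D^2z}^2 .
\]
\end{lemma}

\begin{lemma}[Weighted resolvent estimates]\label{lem:res}
Under~\eqref{eq:G2}, for all $t>0$, $g\in L^2(\Om)$, and $z\in H^2(\Om)\cap\Ho$,
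\[
\norm{h^2(t+A)^{-1}g}\lesssim t^{-1}\norm{h^2g},\qquad\norm{h^2D^2A^{s-1}z}\lesssim\norm{h^2z}^{1-s}\norm{h^2Az}^s .
\]
\end{lemma}

We also use the Dirichlet heat kernel $p_r(x,y)$ of $\Om$. Let $H\supset\Om$ be the supporting half-space at a boundary point closest to $y$. Then $p_r$ is at most the kernel of $H$, which is the free kernel times $1-\exp(-\dist(x,\partial H)\varrho(y)/r)$. As $\dist(x,\partial H)\le\varrho(y)+|x-y|$, it follows that
\begin{equation}\label{eq:heat}
0\le p_r(x,y)\lesssim\min\{1,\varrho(y)/\sqrt r\}\,\gamma_r(x-y),\qquad\gamma_r(x):=r^{-d/2}\mathrm e^{-|x|^2/(8r)}.
\end{equation}

\subsection{The jumps are controlled by the error}

For each $F$, fix an adjacent element $K_F$ and put $h_F:=h_{K_F}$. For $v\in\V$, define
\[
J(v)^2:=\sum_Fa_F^2,\qquad a_F:=h_F^{1-s+d/2}|j_F(v)|,\qquad\text{so that}\quad a_F\simeq h_F^{3/2-s}\norm{j_F(v)}_F .
\]

\begin{proposition}[Bound on the jumps]\label{prop:jump}
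Under Assumption~\ref{ass:G}, $J(v)\lesssim\norm{u-v}_s+\osc$ for every $v\in\V$.
\end{proposition}

\begin{proof}
Let $\varepsilon>0$ be small, and let $x_F$ be the barycenter of $F$. Let $\zeta_F\ge0$ be a rescaled smooth bump with $\int\zeta_F=1$. Its support is the ball of radius $\varepsilon h_F/2$ centered at the point of $K_F$ at distance $\varepsilon h_F$ from $x_F$ in the normal direction. For small $\varepsilon$, the balls $B(x_F,4\varepsilon h_F)$ are disjoint, lie in $\Om$, and meet no face other than $F$.

The function $A\zeta_F$ is orthogonal to $\Pi f$, which is affine on $K_F$. Testing~\eqref{eq:pb} with it gives
\begin{equation}\label{eq:test}
\sum_{F'}j_{F'}(v)\int_{F'}A^s\zeta_F=(f-\Pi f,A\zeta_F)-(u-v,A^{s+1}\zeta_F)=:b_F .
\end{equation}
For $y$ outside the support of $\zeta_F$, hence on all faces, the semigroup formula for $A^s$ reads
\[
-A^s\zeta_F(y)=C(s)\int_0^\infty\!\!\int_\Om p_r(x,y)\zeta_F(x)\dd x\,\frac{\mathrm dr}{r^{1+s}}\ge0,\qquad C(s)>0 .
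\]

\emph{Step 1, the diagonal term.} The kernel $p_r$ is at least the Dirichlet kernel of $B(x_F,4\varepsilon h_F)$. By scaling, $-A^s\zeta_F\gtrsim(\varepsilon h_F)^{-d-2s}$ on $F\cap B(x_F,\varepsilon h_F)$. Thus $|\int_FA^s\zeta_F|\gtrsim(\varepsilon h_F)^{-1-2s}$. Multiplying~\eqref{eq:test} by $\kappa_F:=h_F^{2+s+d/2}$, we find
\begin{equation}\label{eq:diag}
\varepsilon^{-1-2s}a_F\lesssim\kappa_F|b_F|+O_F,\qquad O_F:=\kappa_F\sum_{F'\ne F}|j_{F'}(v)|\int_{F'}|A^s\zeta_F| .
\end{equation}

\emph{Step 2, the right-hand side.} The functions $\chi_F:=\kappa_FA\zeta_F$ have disjoint supports and satisfy $\norm{\chi_F}+h_F\norm{\nabla\chi_F}\le C_\varepsilon h_F^s$. The spectral theorem gives
\[
\norm z_s^2=c_s\int_0^\infty t^{s-1}\min_{z=z_0+z_1}\big(\norm{z_0}^2+t^{-1}\norm{\nabla z_1}^2\big)\dd t .
\]
For $z=\sum_Fc_F\chi_F$, we put into $z_1$ the terms with $th_F^2>1$, and obtain $\norm z_s^2\le C_\varepsilon\sum_Fc_F^2$. By duality,
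\[
\sum_F\kappa_F^2b_F^2\le C_\varepsilon\big(\norm{u-v}_s^2+\osc^2\big).
\]

\emph{Step 3, the other faces.} All constants in this step are independent of $\varepsilon$. Let $F'\ne F$, $x\in\operatorname{supp}\zeta_F$, and $y'\in F'$. By~\eqref{eq:heat},
\[
\int_0^\infty r^{-1-s}p_r(x,y')\dd r\lesssim|x-y'|^{-d-2s}\min\{1,\varrho(y')/|x-y'|\}.
\]
Shape regularity gives $|x-y'|\gtrsim h_F+h_{F'}$. Hence $|x-y'|\gtrsim D(y):=h_F+|x_F-y|$ for all $y\in K_{F'}$. Since $\varrho$ is concave, $\varrho(y')\lesssim\varrho(y)$ for all $y$ in the concentric half-size copy of $K_{F'}$. Put
\[
a:=\sum_{F'}a_{F'}h_{F'}^{-d/2}\bm1_{K_{F'}},\qquad m:=\min\{1,\varrho/D\}.
\]
Then $\norm a\simeq J(v)$, and
\[
O_F^2\lesssim\kappa_F^2\Big(\int_\Om a\,h^{s-2}m\,D^{-d-2s}\Big)^2\le\kappa_F^2\int_\Om h^{2s-4}m^2D^{-d-2s}\int_\Om a^2D^{-d-2s}.
\]
Consider the region where $D\simeq R:=2^ih_F$, $i\ge0$. H\"older's inequality, $m\le1$, and~\eqref{eq:G2} bound the integral of $h^{2s-4}m^2$ over it by a multiple of $R^dh_F^{2s-4}$. Summing over $i$ gives $\int_\Om h^{2s-4}m^2D^{-d-2s}\lesssim h_F^{-4}$. Therefore
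\[
\sum_FO_F^2\lesssim\sum_Fh_F^{d+2s}\int_\Om a^2D^{-d-2s}\lesssim\int_\Om a(y)^2\int_\Om\frac{h(x)^{2s}}{(h(x)+|x-y|)^{d+2s}}\dd x\dd y .
\]
By~\eqref{eq:G1}, the inner integrand is $\lesssim h(y)^{\theta}(h(y)+|x-y|)^{-d-\theta}$ with $\theta:=2s(1-\beta)>0$. Its integral in $x$ is thus bounded, and $\sum_FO_F^2\lesssim J(v)^2$.

We now square~\eqref{eq:diag} and sum over $F$. For a sufficiently small fixed $\varepsilon$, the terms $O_F$ are absorbed by the left-hand side.
\end{proof}

\subsection{Efficiency and quasi-optimality}

The next lemma replaces a discrete function by a smooth one whose parametric solutions are well resolved by the mesh.

\begin{lemma}[Smooth companion]\label{lem:comp}
Let~\eqref{eq:G2} hold. For every $v\in\V$, there is $\tilde v\in H^2(\Om)\cap\Ho$ with $\G_0\tilde v=v$ and $A^s\tilde v\in\Ho$ such that $\tilde u_t:=(t+A)^{-1}A^s\tilde v$ satisfies
\[
\norm{v-\tilde v}_s^2+\int t\,\norm{h^2D^2\tilde u_t}^2\dd\mu(t)\lesssim J(v)^2 .
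\]
\end{lemma}

\begin{proof}
Let $y:=\sum_\ver\pair{Av}{\psi_\ver}\psi_\ver^*\in C_c^\infty(\Om)$ and $\tilde v:=A^{-1}y$. Then $A^s\tilde v=A^{s-1}y\in\Ho$. The functional $S:=Av-y$ vanishes on $\V$, which means that $\G_0\tilde v=v$. Scaling gives
\[
\norm{h^{2-s}y}\lesssim J(v),\qquad\norm{Ay}_K\lesssim h_K^{-2}\norm y_K .
\]
By~\eqref{eq:beta} and Lemma~\ref{lem:L2}(ii),
\[
B_s\norm{v-\tilde v}_s^2=\int_0^\infty\tau^{s-1}\norm{(\tau+A)^{-1}S}^2\dd\tau\lesssim\sum_K\int_0^\infty\tau^{s-1}N_{K,\tau}(S)^2\dd\tau\lesssim\norm{h^{2-s}y}^2+J(v)^2 .
\]

Next, write $y=\sum_iy_i$, where $y_i$ is the restriction of $y$ to the elements with $2^{-i-1}<h_K\le2^{-i}$. Each $y_i$ belongs to $C_c^\infty(\Om)$, and $\norm{h^2Ay_i}\lesssim4^i\norm{h^2y_i}$. Put $z_i:=(t+A)^{-1}y_i$. Since $Az_i=y_i-tz_i=(t+A)^{-1}Ay_i$, the first bound of Lemma~\ref{lem:res} gives
\[
\norm{h^2z_i}\lesssim t^{-1}\norm{h^2y_i},\qquad\norm{h^2Az_i}\lesssim\min\{1,4^i/t\}\norm{h^2y_i}.
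\]
We have $\tilde u_t=\sum_iA^{s-1}z_i$ and $\norm{h^2y_i}\simeq2^{-is}\norm{h^{2-s}y_i}$. The second bound of Lemma~\ref{lem:res} therefore yields
\[
t^{1-s/2}\norm{h^2D^2\tilde u_t}\lesssim\sum_i\min\{t/4^i,4^i/t\}^{s/2}\norm{h^{2-s}y_i}.
\]
We square and integrate against $t^{s-1}\mathrm d\mu(t)$. By~\eqref{eq:schur}, the result is $\lesssim\sum_i\norm{h^{2-s}y_i}^2\lesssim J(v)^2$.
\end{proof}

\begin{theorem}[Efficiency and quasi-optimality]\label{thm:main}
Under Assumption~\ref{ass:G},
\begin{align}
\eta&\lesssim\norm{u-\uT}_s+\osc+q,\label{eq:eff}\\
\norm{u-\uT}_s&\lesssim\min_{v\in\V}\norm{u-v}_s+\osc+q.\label{eq:cea}
\end{align}
The constants depend only on $\Om$, $s$, $C_\mu$, $\Gamma$, $\beta$, and the shape regularity of $\T$.
\end{theorem}

\begin{proof}
Let $v\in\V$ be arbitrary, take $\tilde v$ from Lemma~\ref{lem:comp}, and put $g:=f-A^s\tilde v$ and $M:=\norm{u-v}_s+\osc$. Proposition~\ref{prop:jump} and Lemma~\ref{lem:comp} give
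\begin{equation}\label{eq:M}
\norm g_{-s}=\norm{u-\tilde v}_s\lesssim M,\qquad\int t\,\norm{h^2D^2\tilde u_t}^2\dd\mu\lesssim M^2 .
\end{equation}
Split the parametric error as $e_t=e_t'+e_t''$, with
\[
e_t':=(1-\G_t)(t+A)^{-1}g,\qquad e_t'':=(1-\G_t)\tilde u_t .
\]
As $\G_t$ is an orthogonal projection, Lemma~\ref{lem:int} gives $\int\en{e_t'}_t^2\dd\mu\lesssim M^2$. Since $t\alpha_K(t)^2\le1$, the contribution of $e_t'$ to $\Theta$ is $\lesssim M$. The contribution of $e_t''$ is $\lesssim M$ by Lemma~\ref{lem:gal} and~\eqref{eq:M}. Hence $\Theta\lesssim M$. Choosing $v=\uT$ and applying Theorem~\ref{thm:local} proves~\eqref{eq:eff}.

For~\eqref{eq:cea}, suppose first that $\mu=\mu_s$. Since $A^s\tilde v\in\Ho$, the integral $\int\tilde u_t\dd\mu_s=\tilde v$ converges in $\Ho$. Thus $\int\G_0\tilde u_t\dd\mu_s=v$, and
\[
u-\uT=\int e_t'\dd\mu_s+(\tilde v-v)+\int(\G_0-\G_t)\tilde u_t\dd\mu_s .
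\]
For $\chi\in\V$, we have $a_t((\G_0-\G_t)\tilde u_t,\chi)=t(\G_0\tilde u_t-\tilde u_t,\chi)$. Lemma~\ref{lem:gal} with reaction coefficient zero then gives
\[
\en{(\G_0-\G_t)\tilde u_t}_t^2\le t\norm{\tilde u_t-\G_0\tilde u_t}^2\lesssim t\norm{h^2D^2\tilde u_t}^2 .
\]
By Lemma~\ref{lem:int} and~\eqref{eq:M}, $\norm{u-\uT}_s\lesssim M$.

For general $\mu$, let $A_\T$ be the discrete Laplacian and $P$ the $L^2$-projection onto $\V$. The approximations for $\mu$ and $\mu_s$ differ by $(Q(A_\T)-A_\T^{-s})Pf$. The spectrum of $A_\T$ lies in $[\lambda_1,\infty)$, and $\norm\chi_s\le\norm{A_\T^{s/2}\chi}$ on $\V$ by interpolation. This difference therefore has norm at most $q$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:main} together establish~\eqref{eq:goal}.

\section{Necessity of a sharper estimator and of a mesh condition}

Throughout this section, $\mu=\mu_s$.

\subsection{The energy of the extension overestimates the error}\label{sec:weight}

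Integrating any reliable energy estimator for the parametric problems gives an upper bound for
\[
E^2:=\int\en{e_t}_t^2\dd\mu_s=(f,u-\uT).
\]
By Galerkin orthogonality, $E$ is a fixed multiple of the energy error of the extension when only the variable $x\in\Om$ is discretized. Discretizing the extended variable as well can only increase that error.

\begin{example}[Smooth solution]
Let $f=\varphi_1$, and let $\T$ be quasi-uniform of size $h$. Then $u_t=\varphi_1/(t+\lambda_1)$, and $\varphi_1$ is smooth and not affine on an interior ball. Hence $E\gtrsim\min_{v\in\V}\norm{\nabla(\varphi_1-v)}\gtrsim h$. On the other hand, $\osc\lesssim h^{2+s}$, and~\eqref{eq:I} and~\eqref{eq:cea} give $\norm{u-\uT}_s\lesssim h^{2-s}$. Every upper bound for $E$ therefore has an effectivity index $\gtrsim h^{s-1}$ in the natural norm. By Theorem~\ref{thm:main}, $\eta\lesssim h^{2-s}$.
\end{example}

\subsection{Shape regularity is not enough}

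Let $\T_n$, $n\ge0$, be nested and uniformly shape-regular meshes, and let $D$ be the interior of an element of $\T_0$ with $\overline D\subset\Om$. Assume that the mesh size tends to zero uniformly in $D$, and that the meshes eventually stop changing near each compact subset of $\overline\Om\setminus\overline D$. Repeated bisection of all elements in $D$, followed by conforming closure, produces such a sequence~\cite{Ste}.

The argument below is modeled on the Runge property of fractional operators~\cite{DSV,GSU} and on the moment argument of~\cite{FGKU}.

\begin{proposition}[Failure of efficiency without a grading condition]\label{prop:counter}
There is no constant $C$ such that $\eta\le C(\norm{u-u_{\T_n}}_s+\osc)$ on $\T_n$ for all $n$ and all $f\in L^2(\Om)$ supported in $\overline D$.
\end{proposition}

\begin{proof}
Suppose that such a $C$ exists. Let $V_\infty$ be the closure of $\bigcup_nV_{\T_n}$ in $\Ho$; it contains $H^1_0(D)$. Let $\G_t^\infty$ be the $a_t$-orthogonal projection onto $V_\infty$, and put
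\[
U_t^\infty:=\G_t^\infty u_t,\qquad e^\infty(f):=\int(u_t-U_t^\infty)\dd\mu_s .
\]
For fixed $f$, we have $\osc\to0$ as $n\to\infty$. Moreover, $u-u_{\T_n}\to e^\infty(f)$ in $\mathbb H^s$, by Lemma~\ref{lem:int} and dominated convergence.

Let $F$ be a face whose two neighbors lie outside $D$ and belong to $\T_n$ for all large $n$. Choose $b\in\Ho$ supported in these two elements, orthogonal to affine functions on each, with $\int_Fb=1$. Then $\pair{S_\tau}b=-j_F(Y_\tau)$. By~\eqref{eq:SVa}, $|\int_1^2j_F(Y_\tau)\dd\tau|\le C_F\eta$, with $C_F$ independent of $n$ and $f$. Let $\chi(t)$ be the length of $[1,2]\cap[t,\infty)$. In the limit $n\to\infty$, we obtain
\[
\Big|\int\chi(t)j_F(U_t^\infty)\dd\mu_s\Big|\le C_FC\norm{e^\infty(f)}_s\qquad\forall f\in L^2(D).
\]
By the Hahn--Banach theorem, there is $g\in\mathbb H^{-s}$ such that the integral on the left equals $\pair g{e^\infty(f)}$ for all such $f$.

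Define $z_t:=(1-\G_t^\infty)(t+A)^{-1}g$, and define $X_t\in V_\infty$ by $a_t(X_t,v)=j_F(v)$ for all $v\in V_\infty$. By symmetry, $\pair g{u_t-U_t^\infty}=(f,z_t)$ and $j_F(U_t^\infty)=(f,X_t)$. Thus $w_t:=z_t-\chi(t)X_t$ satisfies
\begin{equation}\label{eq:orth}
\int(f,w_t)\dd\mu_s=0\qquad\forall f\in L^2(D).
\end{equation}
The functions $w_t$ are bounded in $L^2(\Om)$ uniformly in $t$. Testing with $H^1_0(D)\subset V_\infty$ shows that $\Delta w_t=tw_t$ in $D$.

Fix $\zeta\in C_c^\infty(D)$, and put $m(t):=(\zeta,w_t)$. The interior decay of solutions of $\Delta w=tw$ gives $|m(t)|\le C'\mathrm e^{-c\sqrt t}$ for some $c>0$. Taking $f=\Delta^k\zeta$ in~\eqref{eq:orth} gives $\int t^km(t)\dd\mu_s=0$ for all $k\ge0$. The function
\[
\theta\mapsto\int\cos(\theta\sqrt t)\,m(t)\dd\mu_s
\]
is analytic for $|\operatorname{Im}\theta|<c$, and all its derivatives vanish at the origin. It is therefore zero. The cosine transform is injective and $m$ is continuous, so $m=0$.

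For $t>2$, this says that $(\zeta,z_t)=0$. By analyticity in $t$, the same holds for all $t>0$. Taking $t=1$, where $\chi(1)=1$, we conclude that $X_1=0$ in $D$.

Now let $f=\bm1_D$ and $U:=U_1^\infty$. We have shown that $j_F(U)=(f,X_1)=0$ for every face $F$ of the limit mesh outside $\overline D$. So $U$ is affine on the connected set $\Om\setminus\overline D$. It vanishes on $\partial\Om$, and hence on all of that set. Testing the equation of $U$ with a function of $V_{\T_0}$ that equals one on $D$ gives $\int_DU=|D|$. Testing it with $U$ gives
\[
|D|=\en U_1^2>\norm U^2\ge|D|^{-1}\Big(\int_DU\Big)^2=|D|,
\]
which is a contradiction.
\end{proof}

\begin{remark}[Other estimators]
The proof uses only that $\eta$ dominates $|\int\chi(t)j_F(U_t)\dd\mu_s|$ on each fixed face. It therefore applies to every estimator with this property. This includes all estimators that integrate the norms of the parametric jumps against positive continuous weights.
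\end{remark}

\appendix
\section{Weighted estimates}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:gal}}

We follow the weighted energy argument of Demlow and Stevenson~\cite{DS}, keeping the constants independent of $t$. For $\Lambda\ge1$, let
\[
\hat h(x):=\min_{K\in\T}\big(h_K+\Lambda^{-1}\dist(x,K)\big),\qquad\hat\alpha:=\min\{\hat h,t^{-1/2}\},\qquad\kappa:=\Gamma\Lambda^{\beta-1},
\]
with $\hat\alpha:=\hat h$ if $t=0$. By~\eqref{eq:G1}, $\hat h\le h\le\Gamma\Lambda^\beta\hat h$. Hence, on each element $K$,
\[
|\nabla\hat\alpha|\le\Lambda^{-1},\qquad h_K|\nabla\hat\alpha|\le\kappa\hat\alpha,\qquad\alpha_K(t)\le\Gamma\Lambda^\beta\hat\alpha .
\]
We take $\Lambda$ so large that $\kappa\le1$. Then $\hat\alpha$ varies by at most a factor $\mathrm e$ on each element. Until the last line of the proof, hidden constants are independent of $\Lambda$.

Put $x:=z-\G_tz$ and $X^2:=\int_\Om\hat\alpha^2(|\nabla x|^2+tx^2)$. Lemma~\ref{lem:L2}(i), with $S=(t+A)x$ and $\xi_K=\en x_{t,K}$, gives
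\begin{equation}\label{eq:AN}
\norm x^2\le C_I^2\sum_K\alpha_K^2\en x_{t,K}^2\le(C_I\Gamma\Lambda^\beta X)^2,\qquad\text{so that}\quad\Lambda^{-1}\norm x\lesssim\kappa X .
\end{equation}
Split $x=x_0+x_1$, where $x_0:=z-Iz$ and $x_1\in\V$. By~\eqref{eq:I}, $Z:=\norm{h\nabla x_0}+\norm{x_0}\lesssim\norm{h^2D^2z}$.

Let $L$ denote nodal interpolation, and put $\zeta:=\hat\alpha^2x_1-L(\hat\alpha^2x_1)$. On each element, $\zeta$ is unchanged if a constant is subtracted from $\hat\alpha^2$. The inverse inequalities for $x_1$ then give
\[
\norm{\hat\alpha^{-1}\nabla\zeta}_K\lesssim\Lambda^{-1}\norm{x_1}_K,\qquad\norm{\hat\alpha^{-1}\zeta}_K\lesssim\kappa\norm{\hat\alpha x_1}_K .
\]
Since $x$ is $a_t$-orthogonal to $L(\hat\alpha^2x_1)\in\V$,
\[
X^2=a_t(x,\hat\alpha^2x_0)+a_t(x,\zeta)-2\int_\Om\hat\alpha\,x\,\nabla\hat\alpha\cdot\nabla x .
\]
We use $\hat\alpha\le h$, $\sqrt t\,\hat\alpha\le1$, and~\eqref{eq:AN}. The first term on the right is $\lesssim XZ$. The second is
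\[
\lesssim X\big(\Lambda^{-1}\norm{x_1}+\kappa\sqrt t\norm{\hat\alpha x_1}\big)\lesssim X(\kappa X+Z),
\]
and the third is $\lesssim\kappa X^2$. Thus $X\lesssim\kappa X+Z$. Fixing $\Lambda$ sufficiently large gives $X\lesssim Z$, and~\eqref{eq:AN} completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:res}}

Extend $h^2g$ by zero outside $\Om$. By~\eqref{eq:heat} and the Cauchy--Schwarz inequality,
\[
|\mathrm e^{-rA}g(x)|^2\lesssim\Big(\int_\Om\gamma_r(x-y)h(y)^{-4}\min\{1,\varrho(y)^2/r\}\dd y\Big)\big(\gamma_r*(h^2g)^2\big)(x).
\]
Let $\ell\ge0$ and let $x'\in\Om$ satisfy $|x-x'|\le\ell$. For $i\ge0$, the ball $B(x,2^i\sqrt r)$ lies in $B(x',R_i)$, where $R_i:=2^i\sqrt r+\ell$. Also, $\min\{1,\varrho^2/r\}\le(R_i^2/r)\min\{1,\varrho/R_i\}^2$. Hence~\eqref{eq:G2} bounds the first factor by a multiple of
\[
\sum_{i\ge0}\mathrm e^{-4^i/32}(R_i/\sqrt r)^{d+2}h(x')^{-4}\lesssim(1+\ell/\sqrt r)^{d+2}h(x')^{-4}.
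\]
Let $h_\ell(x)$ be the essential supremum of $h$ on $\Om\cap B(x,\ell)$, with $h_0:=h$. Integration in $x$ gives
\begin{equation}\label{eq:semi}
\norm{h_\ell^2\,\mathrm e^{-rA}g}\lesssim(1+\ell/\sqrt r)^{1+d/2}\norm{h^2g}.
\end{equation}
We insert this into
\[
(\tau+A)^{-k}=\frac1{(k-1)!}\int_0^\infty r^{k-1}\mathrm e^{-\tau r}\mathrm e^{-rA}\dd r .
\]
The choice $k=1$, $\ell=0$ proves the first assertion.

Next take $\ell=3\tau^{-1/2}$ and $k\in\{d,d+1\}$. The integral converges at zero because $d>1/2+d/4$, and it gives $\norm{h_\ell^2(\tau+A)^{-k}g}\lesssim\tau^{-k}\norm{h^2g}$. The function $w:=(\tau+A)^{-d-1}g$ has $Aw=(\tau+A)^{-d}g-\tau w$, so
\[
\norm{h_\ell^2Aw}+\tau\norm{h_\ell^2w}\lesssim\tau^{-d}\norm{h^2g}.
\]
Let $B$ be a ball of radius $\tau^{-1/2}$. We apply $\norm{D^2\cdot}\le\norm{A\,\cdot}$ to $w$ times a cut-off function and use Caccioppoli's inequality, which gives
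\[
\norm{D^2w}_{\Om\cap B}\lesssim\norm{Aw}_{\Om\cap2B}+\tau\norm w_{\Om\cap2B}.
\]
On $\Om\cap2B$, the weight $h_\ell$ dominates the values of $h$ on $\Om\cap B$. Summing over a covering of bounded overlap, we obtain
\begin{equation}\label{eq:D2}
\norm{h^2D^2(\tau+A)^{-d-1}g}\lesssim\tau^{-d}\norm{h^2g}.
\end{equation}

Finally, $\lambda^{s-1}=C(s,d)\int_0^\infty\tau^{s+d-1}\lambda(\tau+\lambda)^{-d-2}\dd\tau$ for all $\lambda>0$. We apply~\eqref{eq:D2} with $g=A(\tau+A)^{-1}z$, which equals both $z-\tau(\tau+A)^{-1}z$ and $(\tau+A)^{-1}Az$. The first assertion then yields
\[
\norm{h^2D^2A^{s-1}z}\lesssim\int_0^\infty\tau^{s-1}\min\big\{\norm{h^2z},\tau^{-1}\norm{h^2Az}\big\}\dd\tau\lesssim\norm{h^2z}^{1-s}\norm{h^2Az}^s,
\]
which is the second assertion.\qed

\end{document}
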